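\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\title{Bounded Algebro-geometric Solutions of the Dym-type Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We determine all algebro-geometric solutions of the Dym-type hierarchy that lie between two positive constants on the real line, without assuming periodicity or smoothness of the trigonal curve. The curve is in fact always singular, and its normalization is the double of a half-plane with radial slits. The potentials correspond bijectively to the slits, finitely many marked points on them, a scale and a phase. They are given in parametric form by Prym theta functions and exist for all time, and every flow of the hierarchy moves the phase along a straight line.

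\section{Introduction}

Finite-gap integration expresses solutions of soliton equations through theta functions of an algebraic curve \cite{Kr77}. For $3\times3$ spectral problems the curve is trigonal, and such expressions are known for the Boussinesq \cite{DGU}, Kaup--Kupershmidt \cite{GWH} and Degasperis--Procesi \cite{HZFQ} hierarchies, among others. In general they describe complex solutions with poles. Selecting the real bounded ones is a separate problem. For the KP equation and smooth curves it was solved by Dubrovin and Natanzon \cite{DN}. For third-order operators we mention McKean's theory of small periodic coefficients \cite{Mc} and the real solutions in \cite{BS}. We know of no classification for a third-order problem that allows arbitrary singular curves.

Finite-gap solutions of the Dym equation $u_t=(u^{-1/2})_{xxx}$ were found in \cite{Dm,No}. Its fifth-order analogue
\[
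v_t=-\tfrac13(v^{-2/3})_{xxxxx} \tag{1.1}
\]
occurs in \cite{KD}. It is the first member of a hierarchy which Geng (see \cite{WHG}) associated with the spectral problem
\[
\psi_{xxx}=\lambda v\psi, \tag{1.2}
\]
also known as the cubic string \cite{LS}. Holm and Qiao \cite{HQ} reduced this hierarchy to finite-dimensional Hamiltonian systems and found singular traveling waves.

The closest earlier result is due to Wu, He and Geng \cite[Theorem 4.2]{WHG}. Assuming that the trigonal curve is nonsingular, they wrote $(v^{-1/3})_x$ in terms of theta functions evaluated at two auxiliary divisors. These divisors remain unknown functions of $(x,t)$, governed by differential equations that contain $v$. Existence, reality and regularity of the solutions are left open. We shall see, moreover, that nonsingularity excludes every positive periodic or quasi-periodic solution bounded away from zero.

Our purpose is to find all algebro-geometric solutions with $0<\inf_x v\le\sup_x v<\infty$. We prove that they are exactly the functions
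\[
x=C\big(\Omega'(0)z+\partial_{\mathbf a}\ln\tau(\xi+z\mathbf u+t\mathbf u_H)\big),\qquad v=(\partial x/\partial z)^{-3},
\]
and that each has a unique set of data (Theorems 4.4 and 5.2). Here $\tau$ is a finite sum of positive Prym theta functions, $\xi$ is an arbitrary real phase, and the other constants are Abelian integrals on a slit half-plane. The solutions are quasi-periodic waves carrying finitely many solitons. They obey an explicit bound that depends neither on time nor on the solitons. For the nonsingular curves of \cite{WHG} we also remove the unknown divisors from the formula (Theorem 5.4).

The construction of solutions combines known devices. These are Prym theta functions for BKP-type equations \cite{DJKM,Za}, the counting of zeros on real ovals \cite{DN}, and sums of theta functions for nodal curves \cite{Kr75,Mu,Ko}, whose Prym analogue is studied in \cite{Pr}. The reciprocal transformation, and the expression of $x$ by a logarithmic derivative, are familiar from the short-wave limit of the Degasperis--Procesi equation \cite{HW,Ma}. The main new point is that there are no other bounded solutions. Its proof uses an angle which plays the role of the sign-change count of Mallet-Paret and Smith \cite{MS}. The outcome parallels the Harnack property of dimer spectral curves \cite{KO}.

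Section 2 recalls the hierarchy and labels its flows by polynomials. Section 3 finds the curve and the Baker--Akhiezer function of a bounded potential. Section 4 constructs solutions from slit data. Section 5 proves the classification, draws consequences, and treats nonsingular curves.

\section{Dym-type Hierarchy}

We write (1.2) as
\[
\Psi'=U\Psi,\qquad \Psi=\begin{pmatrix}\psi_1\\ \psi_2\\ \psi_3\end{pmatrix},\qquad
U=\begin{pmatrix}0&1&0\\0&0&1\\ \lambda v&0&0\end{pmatrix}, \tag{2.1}
\]
with $v>0$. A \emph{differential polynomial} is a polynomial in $v^{\pm1/3},v',v'',\dots$, and the \emph{weight} of a monomial is the number of derivatives in it. As in \cite{WHG}, put
\[
V[a,b]=\begin{pmatrix}
-\frac13a''-\lambda b'&a'+\lambda b&-2a\\[2pt]
-\frac13a'''-\lambda b''-2\lambda va&\frac23a''&-a'+\lambda b\\[2pt]
-\frac13a^{(4)}+\lambda^2vb&\frac13a'''-\lambda b''-2\lambda va&-\frac13a''+\lambda b'
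\end{pmatrix}.
\]
If $b'''+2v'a+3va'=0$, then
\[
V'-[U,V]=\big(-\tfrac13a^{(5)}+\lambda^2(v'b+3vb')\big)e_{31}, \tag{2.2}
\]
where $e_{ij}$ are the matrix units. Every traceless solution of $V'=[U,V]$ has the form $V[a,b]$. For $(a,b)=\sum_{j\ge0}(a_{j-1},b_{j-1})\lambda^{-2j}$ this equation is the Lenard recursion
\[
b_j'''+2v'a_j+3va_j'=0,\qquad v'b_j+3vb_j'=\tfrac13a_{j-1}^{(5)}\qquad(j\ge-1,\ a_{-2}=0). \tag{2.3}
\]
Its starting values are spanned by
\[
g_{-1}=(v^{-2/3},0),\qquad
\hat g_{-1}=\big(-\tfrac13v^{-1}(v^{-1/3})''+\tfrac16v^{-2/3}((v^{-1/3})')^2,\ v^{-1/3}\big).
\]

The form $\langle\Psi,\Phi\rangle=\psi_1\phi_3-\psi_2\phi_2+\psi_3\phi_1$ is independent of $x$ when $\Psi$ and $\Phi$ solve (2.1) with parameters $\lambda$ and $-\lambda$. The functions $a,b$ are even in $\lambda$ if and only if
\[
\langle V(\lambda)\Psi,\Phi\rangle=\langle\Psi,V(-\lambda)\Phi\rangle\quad\text{for all vectors }\Psi,\Phi. \tag{2.4}
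\]
Let $\lambda=k^3$. Up to a factor independent of $x$, (2.1) has one formal solution $\hat\Psi(k)$ with
\[
\hat\psi_1=v^{-1/3}e^{kz}(1+O(k^{-1})),\qquad \hat\psi_2=ke^{kz}(1+O(k^{-1})),\qquad z'=v^{1/3}. \tag{2.5}
\]
The ratios of its components are Laurent series in $k^{-1}$ whose coefficients are differential polynomials.

{\bf Lemma 2.1.} {\it The recursion (2.3) has solutions $g_j$ and $\hat g_j$, consisting of differential polynomials, whose first components have weights $6j+6$ and $6j+8$, such that}
\[
V\Big[\sum_{j\ge0}g_{j-1}\lambda^{-2j}\Big]\hat\Psi=-2k^2\hat\Psi,\qquad
V\Big[\sum_{j\ge0}\hat g_{j-1}\lambda^{-2j}\Big]\hat\Psi=k^4\hat\Psi .
\]

{\bf Proof.} For $s=2,4$ let $\mathcal V$ be the matrix with eigenvectors $\hat\Psi(\varepsilon k)$ and eigenvalues $(\varepsilon k)^s$, where $\varepsilon^3=1$. It is a traceless Laurent series in $\lambda^{-1}$ with differential polynomial coefficients, and $\mathcal V'=[U,\mathcal V]$. Hence $\mathcal V=V[a,b]$. For $\varepsilon\ne\varepsilon'$ the product $\langle\hat\Psi(\varepsilon k),\hat\Psi(-\varepsilon'k)\rangle$ is independent of $x$ and contains a nontrivial exponential, so it vanishes. This gives (2.4), and $a,b$ are even.

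With $\delta=\operatorname{diag}(1,kv^{1/3},k^2v^{2/3})$ and $\Sigma=e_{12}+e_{23}+e_{31}$ we have $\delta^{-1}\mathcal V\delta=k^s(\Sigma^s+O(k^{-1}))$. The weights follow from the scaling $(x,k)\mapsto(cx,k/c)$. These two facts identify the first terms of $(a,b)$ as $-\frac12g_{-1}$ and $\hat g_{-1}$. $\square$

This fixes the constants of integration in (2.3). For real $\alpha_i,\beta_i$ let
\[
H(k)=\sum_{i=0}^r(\beta_ik^7-2\alpha_ik^5)k^{6(r-i)},\qquad
(a_j,b_j)=\sum_{i=0}^r(\alpha_ig_{j-i}+\beta_i\hat g_{j-i}),
\]
where $g_j=\hat g_j=0$ for $j<-1$. Put $V_H=\lambda V\big[\sum_{j=0}^r(a_{j-1},b_{j-1})\lambda^{2(r-j)}\big]$. By (2.2), the compatibility condition of (2.1) and $\Psi_t=V_H\Psi$ is
\[
v_t=Y_H[v]:=-\tfrac13a_{r-1}^{(5)}=-(v'b_r+3vb_r'). \tag{2.6}
\]
This is the Dym-type hierarchy, and $H=-2k^5$ gives (1.1). Subtracting the omitted terms of the series in Lemma 2.1, we obtain
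\[
(V_H\hat\Psi)_1=\big(H(k)-b_rv^{1/3}k-\tfrac13v^{-1}Y_H[v]+O(k^{-1})\big)\hat\psi_1 . \tag{2.7}
\]

A potential is \emph{algebro-geometric} if $Y_{H_*}[v]=0$ for some $H_*\ne0$ of the above form. For real $v$, complex constants give nothing new, as one can take real or imaginary parts. Write $\deg H_*=m+3$, so that $m=6n+2$ or $6n+4$. By (2.3), the term of $a_j$ with the highest derivative arises from that of $a_{j-1}$ by applying $-\frac1{27}v^{-2}\partial_x^6$. Hence the stationary equation can be solved for its highest derivative:
\[
v^{(m+3)}=\text{a polynomial in }v^{\pm1/3},v',\dots,v^{(m+2)}. \tag{2.8}
\]

\section{The Baker--Akhiezer Function}

Let $v$ be algebro-geometric and $V=\lambda^{-1}V_{H_*}$. The trigonal curve
\[
\mathcal K_{m-1}:\quad \mathcal F(\lambda,y)=\det(yI-V)=0
\]
does not depend on $x$. The polynomial $\mathcal F$ is real, and it is even in $\lambda$ by (2.4). By (2.7), $V\hat\Psi=y(k)\hat\Psi$ with $y(k)=k^{-3}H_*(k)+O(k^{-2})$. Since $3\nmid m$, the curve is irreducible. Its normalization $X$ has a single point $P_\infty$ over $\lambda=\infty$, with local coordinate $k^{-1}$. It carries the involution $\sigma(\lambda,y)=(-\lambda,y)$ and the conjugation $P\mapsto\bar P$. Near $P_\infty$ these act as $k\mapsto-k$ and $k\mapsto\bar k$.

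For $P\in X$ let $\Psi(P,x)$ be a solution of (2.1) spanning the corresponding eigenline of $V$. Extend its components by $\psi_{j+3}=\lambda\psi_j$ and put
\[
f_j=\psi_{j+1}/\psi_j,\qquad f_{j+3}=f_j,\qquad f_1f_2f_3=\lambda .
\]
For each $x$ the $f_j$ are meromorphic on $X$. With $c_1=c_2=1$, $c_3=v$ and $c_{j+3}=c_j$ we have
\[
\psi_j'=c_j\psi_{j+1},\qquad f_j'=f_j(c_{j+1}f_{j+1}-c_jf_j).
\]

Throughout this section we assume that
\[
v,\ 1/v\ \text{and all derivatives of }v\text{ are bounded on }\R. \tag{3.1}
\]
The matrix $k^{-m}\delta^{-1}V\delta$ is a polynomial in $k^{-1}$ with bounded coefficients. Its constant term is a nonzero multiple of $\Sigma^m$, which has distinct eigenvalues. So the expansions of the $f_j$ given by (2.5) converge, and
\[
c_jf_j=kv^{1/3}(1+O(k^{-1}))\quad\text{uniformly in }x\in\R. \tag{3.2}
\]

The first lemma is a strong maximum principle. It applies to any solution of (2.1).

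{\bf Lemma 3.1.} {\it Let $\lambda\ne0$ and let $\Psi\ne0$ solve (2.1) on $\R$. Suppose that, on the set where $\psi_1\psi_2\psi_3\ne0$, all $\Im f_j\ge0$ and the sum $\vartheta$ of the three arguments $\arg f_j\in[0,\pi]$ is constant. Then either the $f_j$ are finite with $\Im f_j>0$ everywhere, or $\lambda$ is real and $\Psi$ is a multiple of a real solution.}

{\bf Proof.} Suppose that the first alternative fails at $x_1$, and put $s=x-x_1$.

If no component vanishes at $x_1$, then some $f_j(x_1)$ is real, and $\Im f_j$ has a minimum there. Thus $0=\Im f_j'=c_{j+1}f_j\Im f_{j+1}$, so $f_{j+1}(x_1)$ is real. Repeating the argument, so is $f_{j+2}(x_1)$. This gives the second alternative.

If $\psi_j(x_1)=\psi_{j+1}(x_1)=0$, then $f_j$ and $f_{j+1}$ behave like positive multiples of $1/s$, and $f_{j+2}$ like a positive multiple of $\lambda s^2$. Then $\vartheta$ drops by $2\pi$ at $x_1$, which is impossible.

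Finally let only $\psi_j$ vanish, and put $g=\psi_{j+1}/\psi_{j-1}=\lambda/f_{j+1}$. Then $f_j\sim1/(c_js)$ and $f_{j-1}\sim c_jg(x_1)s$, while $\arg f_{j+1}$ is continuous. Since $\Im f_{j-1}\ge0$ on both sides, $g(x_1)$ is real. As $\arg f_j$ drops by $\pi$, $\arg f_{j-1}$ must rise by $\pi$, so $g(x_1)<0$. Hence $\Im\lambda=g\Im f_{j+1}\le0$ at $x_1$. On the other hand,
\[
f_{j-1}'=c_jg-c_{j-1}f_{j-1}^2,\qquad g'=c_{j+1}\lambda-c_{j-1}gf_{j-1},
\]
so that $0\le\Im f_{j-1}''(x_1)=c_jc_{j+1}\Im\lambda$. Thus $\lambda$ and $g(x_1)$ are real, which is the second alternative. $\square$

Given $h\ge0$ and $0<\kappa_1^-<\kappa_1^+<\dots<\kappa_h^-<\kappa_h^+$, define
\[
G=\{\Im k>0\}\setminus\bigcup_{l=1}^h\Big(e^{\pi i/3}[\kappa_l^-,\kappa_l^+]\cup e^{2\pi i/3}[\kappa_l^-,\kappa_l^+]\Big). \tag{3.3}
\]
Each slit, with its two banks distinguished, is a boundary circle of $G$. We call it an \emph{oval of index $l$} and orient it with $G$ on the left. The Schottky double of $G$ has genus $2h$. Since $k^3$ is real on $\partial G$, it extends to a function of degree three on the double. This function is ramified at $k=0$, at $k=\infty$ and at the $4h$ tips of the slits.

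{\bf Lemma 3.2.} {\it The curve $X$ is the double of a domain (3.3), with $\lambda=k^3$, and $\sigma$ acts on $\partial G$ as $k\mapsto-\bar k$. For every $x$, the functions $f_j$ map $G$ into the upper half-plane. They are finite and nonzero for real $k\ne0$, and have a simple zero with positive derivative at $k=0$.}

{\bf Proof.} \emph{Step 1: the sign of $\Im f_j$.} Let $X_\R$ be the real locus, and let $X_+$ be the component of $X\setminus X_\R$ containing the points with $k$ large and $\Im k>0$. Let $Z$ be the finite set of points over $\lambda=0$, $\lambda=\infty$ and the zeros of the discriminant of $\mathcal F$. Let $\mathcal H$ be the closure of the translates of $v$ in $C^\infty_{\rm loc}$. By (3.1) it is compact, and its elements have the same $H_*$ and $\mathcal F$. For $P\notin Z$ the eigenvalue $y(P)$ is simple, so the eigenline at $x=0$ is continuous on $(X\setminus Z)\times\mathcal H$.

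Let $\mathcal G$ be the set of $P\in X_+\setminus Z$ at which the $f_j$ are finite with $\Im f_j>0$, for all potentials in $\mathcal H$ and $x=0$. By translation this then holds for all $x$. The set $\mathcal G$ is nonempty by (3.2) and open by compactness. For $P\in\mathcal G$ the sum $\vartheta=\sum\arg f_j$ is continuous in $x$ and congruent to $\arg\lambda$, hence constant. Therefore Lemma 3.1 applies at any limit point of $\mathcal G$ in $X_+\setminus Z$. Its second alternative would make $\lambda$ and $y$ real, that is, $P\in X_\R$. So $\mathcal G$ is also closed, and $\mathcal G=X_+\setminus Z$.

By the open mapping theorem, the $f_j$ are finite with $\Im f_j>0$ on all of $X_+$. They have the opposite sign on $\overline{X}_+=\{\bar P:P\in X_+\}$. Hence $X\setminus X_\R$ is the disjoint union of these two halves.

\emph{Step 2: the coordinate $k$.} On $X_+$ the function $\vartheta\in(0,3\pi)$ is a branch of $\arg\lambda$. So $k=|\lambda|^{1/3}e^{i\vartheta/3}$ is holomorphic on $X_+$, and by (3.2) it agrees with the earlier $k$ near $P_\infty$. Let $S_i\subset X_+$ be given by $(i-1)\pi<\vartheta<i\pi$, for $i=1,2,3$. The three nonempty open sets $S_1$, $S_3$ and the conjugate of $S_2$ partition the preimage of $\{\Im\lambda>0\}$. Since $\deg\lambda=3$, each is mapped biholomorphically onto this half-plane. Thus $k$ maps $S_1,S_2,S_3$ bijectively onto three sectors. Being open, $k$ is injective on $X_+$. Its image is the upper half-plane minus a closed subset of the rays $\arg k=\pi/3,\ 2\pi/3$.

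\emph{Step 3: the point $k=0$.} The boundary values $k>0$ of $S_1$ form an arc of $X_\R$ on which $\vartheta=0$. Near a zero or pole on $X_\R$, the argument of $f_j$ would take all values in $(0,\pi)$ on $X_+$. Hence all $f_j$ are finite and positive on this arc. In the same way they are finite and negative for $k<0$.

For $k>0$ we may therefore take $\psi_1,\psi_2,\psi_3>0$ on $\R$. Rescale $x$ by the factor $k$, so that $\lambda=1$. Each $\psi_j$ increases and $\psi_j(x)\ge c\,\psi_{j+1}(x-1)$. Consequently
\[
\psi_j(x)\ge c'|\Psi(x-2)|\ge c''|\Psi(x)|,
\]
with constants depending only on $\inf v$ and $\sup v$. Undoing the scaling, $f_j/k$ lies between two positive constants for all $k>0$. At the end point $P_0$ of the arc, the meromorphic function $f_j$ thus vanishes to one third of the order of $\lambda$. So $\lambda$ has a triple zero at $P_0$ and no other zero, and $k$ is a local coordinate there.

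It follows that $k\in\R\cup\{\infty\}$ is one component of $X_\R$. On each of the other components $\lambda$ is finite, nonzero and nonconstant, and $\vartheta$ equals $\pi$ or $2\pi$. These components give finitely many compact slits. The map $P\mapsto\overline{\sigma P}$ preserves $X_+$ and equals $k\mapsto-\bar k$, so the slits are symmetric. $\square$

Let $s_1<\dots<s_N$ be \emph{marked numbers} in $\bigcup_l(\kappa_l^-,\kappa_l^+)$. If $s_j\in(\kappa_l^-,\kappa_l^+)$, the points with $|k|<s_j$ on either oval of index $l$ form an \emph{arc $\gamma$ of index $j$}. We denote its initial point by $q$ and its end point by $p$, and call $\{p,q\}$ a \emph{node}. The mirror arc $\sigma\gamma$ runs from $\sigma p$ to $\sigma q$. Identifying $p$ with $q$ divides the ovals into
\[
d=2h+2N
\]
\emph{loops}. On a loop, $|k|$ runs between two consecutive numbers among the $\kappa_l^\pm$ and $s_j$.

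Fix $x_0$, normalize $\Psi(P,x_0)=(1/f_1,1,f_2)^T$, and put
\[
\phi(P,x)=\psi_2(P,x),\qquad W(P)=\langle\Psi(P),\Psi(\sigma P)\rangle,\qquad z=\int_{x_0}^xv^{1/3}dx .
\]

{\bf Lemma 3.3.} {\it There are marked numbers $s_1,\dots,s_N$ and a constant $C>0$ such that the following holds for $x_0$ outside a discrete set.}

(i) {\it The poles of $f_2(\cdot,x_0)$ on the ovals are simple. They form a divisor $D$ with one point on each loop, which avoids the nodes and tips. Two distinct points of an oval give the same values of $\lambda$ and $f_2$ exactly when they form a node.}

(ii) {\it The function $\phi$ is meromorphic on $X\setminus\{P_\infty\}$ with poles at most on $D$. It is real on $X_\R$, satisfies $\phi(p,x)=\phi(q,x)$ at each node, and}
\[
\phi=e^{kz}(1+O(k^{-1}))\quad(k\to\infty),\qquad \phi=1+k(x-x_0)/C+O(k^2)\quad(k\to0).
\]

(iii) {\it $W(P_\infty)=-3$. The divisor of $W$ is the sum of all tips and all points of nodes, minus $D+\sigma D$. At each node, $dW/d\lambda$ takes opposite values at $p$ and $q$.}

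{\bf Proof.} By (2.4), the eigenlines satisfy
\[
\langle\Psi(P),\Psi(\sigma P')\rangle=0\qquad\text{if }\lambda(P)=\lambda(P'),\ P\ne P'. \tag{3.4}
\]
This is clear for generic $\lambda$ and follows for all $\lambda$ by continuity. It also holds when $P=P'$ is a tip. For $P$ on an oval, take for $P'$ the point of the same fiber with real $k$. No entry of $\Psi(\sigma P')$ vanishes, so (3.4) expresses $\psi_1(P)$ linearly through $\psi_2(P)$ and $\psi_3(P)$. Thus on an oval the eigenline is determined by $\lambda$ and $f_2\in\R\cup\{\infty\}$, and the zeros of $\psi_2$ are the poles of $f_2$.

Since $f_2$ maps $G$ into the upper half-plane, it restricts on each oval $O$ to a covering of $\R\cup\{\infty\}$ of some degree $d_O\ge1$. As $s$ runs from $\kappa_l^-$ to $\kappa_l^+$, the image of the arc $\{|k|<s\}$ grows strictly from $0$ to $d_O$ full turns. So the two ends of the arc have the same image for exactly $d_O-1$ interior values of $s$. Call these pairs of ends nodes, for now separately on each oval. At a node the two eigenlines coincide, so the nodes do not depend on $x$. Each resulting loop covers $\R\cup\{\infty\}$ once.

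Choose $x_0$ so that $\psi_2\ne0$ at all tips, at all points of nodes and at their images under $\sigma$. This excludes only a discrete set. Then (i) holds, apart from the symmetry of the nodes, and $\deg D=2h+n'$, where $n'$ is the number of nodes.

By (3.2) and Lemma 3.2, $W(P_\infty)=-3$, $W$ is regular at $P_0$, and its poles are bounded by $D+\sigma D$. By (3.4), $W$ vanishes at the $4h$ tips. It also vanishes at the $2n'$ points of nodes, because $\Psi(p)=\Psi(q)$. As $4h+2n'=2\deg D$, we have found the whole divisor of $W$. Since $W\circ\sigma=W$, the nodes are symmetric, and $n'=2N$.

Over a generic $\lambda$, (3.4) gives $\Phi=\sum_P\langle\Phi,\Psi(\sigma P)\rangle\Psi(P)/W(P)$ for every vector $\Phi$, the sum being over the fiber. With $\Phi=(0,1,0)^T$ and $x=x_0$ we get $\sum_P1/W(P)=-1$. So the residues of $d\lambda/W$ at $p$ and $q$ cancel. This proves (iii).

Finally, $\phi$ solves $(v^{-1}\phi'')'=\lambda\phi$ with initial values $(\phi,\phi',v^{-1}\phi'')=(1,f_2,\lambda/f_1)$. Near $k=0$ these are $(1,k/C+O(k^2),O(k^2))$ with $C>0$. Together with (2.5) and the above, this gives (ii). $\square$

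\section{Algebro-geometric Constructions on a Slit Half-plane}

We now start from an arbitrary domain (3.3) and arbitrary marked numbers. The ovals serve as $a$-cycles on the double $X$, with periods taken along nearby contours in $G$. We use the following Abelian integrals.
\begin{itemize}
\item $A=(A_1,\dots,A_h)$ is of the first kind, with $A(\infty)=0$. The period of $A_l$ is $1$ around both ovals of index $l$ and $0$ around the others.
\item $E_j$ is of the third kind, with zero periods and $E_j(\infty)=0$. The differential $dE_j$ has residue $1$ at $p$ and $-1$ at $q$ for both arcs of index $j$.
\item $\Omega=k+O(k^{-1})$ is of the second kind, with zero periods and no other pole.
\end{itemize}
By uniqueness, their differentials are real on $\partial G$. Each integral $I$ is real on $\R$ and satisfies $I(-\bar k)=-\overline{I(k)}$, where $A$ is read modulo $\Z^h$. Following the imaginary axis, we see that all of them vanish at $k=0$.

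{\bf Lemma 4.1.} {\it $\Omega'(0)>0$. The numbers $\nu_j=\Omega(p)-\Omega(q)$, taken on either arc of index $j$, are real, nonzero and all of the same sign.}

{\bf Proof.} They are real because $\Im\Omega$ is constant on each oval. The function $L=\Re\Omega$ vanishes on the imaginary axis and has zero normal derivative on $\partial G$. Also $L-\Re k\to0$ at infinity. By the maximum principle on the double, $L$ has the sign of $\Re k$. Hopf's lemma gives $\Omega'(0)>0$.

In the sector $0<\arg k<\pi/3$ consider $L(k)-L(e^{2\pi i/3}\bar k)$. It is positive on the ray $k>0$ and has nonnegative lower limit at infinity. On the ray $\arg k=\pi/3$ it vanishes off the slits and has zero normal derivative on them. By the maximum principle and Hopf's lemma it is positive at the interior points of the slits. Up to a common sign, its values there include the $\nu_j$. $\square$

For $H$ as in Section 2, let $\Omega_H=H(k)+ck+O(k^{-1})$ be the integral of the second kind with zero periods for which $\Omega_H'(0)=0$. It has the same symmetries as $\Omega$. Let $\Im\Omega=-\pi u_l$ on the ovals of index $l$, and put
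\[
\mathbf u=(u_1,\dots,u_h,\nu_1,\dots,\nu_N).
\]
Define $\mathbf u_H$ from $\Omega_H$ in the same way. With $\gamma$ an arc of index $j$, running from $q$ to $p$, put
\[
\Delta_j=\int_\gamma dA\in\R^h,\qquad B_{ij}=E_i(p)-E_i(q)\quad(i\ne j).
\]
The $B_{ij}$ are real, since any two arcs are nested or disjoint. They are symmetric by the reciprocity law for normalized differentials of the third kind \cite{Fay}.

Let $1_j$ be the indicator function of the two arcs of index $j$, and $e_l$ the $l$th unit vector. On an oval of index $l$ we have
\[
\Im A=-\tfrac12\Pi e_l,\qquad \Im E_j=\pi(1_j-\Delta_{j,l}), \tag{4.1}
\]
where $\Pi_{ll'}=\iint_G\nabla\Im A_l\cdot\nabla\Im A_{l'}$ is positive definite. The first relation is Green's formula. In the second, the jumps are given by the residues, and the constant follows from $\Im\int_{\partial G}E_j\,dA_l=0$.

The Prym theta function of $(X,\sigma)$ is
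\[
\eta(\zeta)=\sum_{n\in\Z^h}\exp(-\pi n^T\Pi n+2\pi i\,n^T\zeta).
\]
By Poisson summation it is positive on $\R^h$. For $\xi=(\zeta,w)$, with $w=(w_1,\dots,w_N)$, set
\[
\tau(\xi)=\sum_{\epsilon\in\{0,1\}^N}\exp\Big(\epsilon\cdot w+\sum_{i<j}B_{ij}\epsilon_i\epsilon_j\Big)\,\eta\Big(\zeta+\sum_j\epsilon_j\Delta_j\Big). \tag{4.2}
\]
For real $\xi$ we have $\tau>0$, and all derivatives of $\ln\tau$ of positive order are bounded. Finally put
\[
\mathcal A=(A,E_1,\dots,E_N),\qquad \mathbf a=\mathcal A'(0),\qquad F_\xi(k)=\tau(\xi+\mathcal A(k)).
\]

For real $\xi$, let $\mathcal W(\xi)$ be the real vector space of functions $f$ with the following properties.
\begin{itemize}
\item[(a)] $f$ is holomorphic on $G\cup\R$ and real on $\R$. It continues meromorphically across the ovals, with at most simple poles at the initial points $q$ and no other poles.
\item[(b)] On each oval of index $l$ the function $\tilde f=e^{-\pi i(\zeta_l+\Re A_l)}f$ is real. (It changes sign after one circuit.)
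\item[(c)] For each arc $\gamma$ of index $j$, with $\tilde f$ continued along $\gamma$,
\[
\lim_{P\to q,\ P\notin\gamma}\tilde f(P)e^{-\Re E_j(P)}=e^{w_j}\tilde f(p).
\]
\end{itemize}
This space is stable under multiplication by $\lambda$. In counting zeros of $f$, we count those in $G$ twice and those on $\partial G$ once. At a point $q$ we count $\operatorname{ord}_qf+1$.

{\bf Lemma 4.2.} {\it Let $0\ne f\in\mathcal W(\xi)$. Suppose that for some real $z,t$ the function $fe^{-z\Omega-t\Omega_H}$ is meromorphic at infinity and grows exactly like $k^e$. Then $f$ has $d+e$ zeros, and to each loop one can assign its own zero lying on it. In particular $e\ge0$, and $f$ has at most $e$ real zeros.}

We call $e$ the \emph{order} of $f$.

{\bf Proof.} Apart from jumps at zeros and poles, the argument of $fe^{-z\Omega-t\Omega_H}$ is constant on $\R$ and grows by $\pi$ along each of the $2h$ ovals. By the argument principle the number of zeros is $2h+2N+e$.

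If $\tilde f(p)=0$, then by (c) both $p$ and $q$ are zeros. We give one of them to each of the two adjacent loops. Now consider a loop with no such node. By (c), $\tilde f$ has the sign of $\tilde f(p)$ just before $q$, and the opposite sign just after $q$. There are four cases.
\begin{itemize}
\item If the loop is an arc $\gamma$, then $\tilde f$ changes sign between $q$ and $p$.
\item If it is $\gamma\setminus\gamma'$ and there is no zero between $q$ and $q'$, then $\tilde f(p')\tilde f(p)<0$. So there is a zero between $p'$ and $p$.
\item If it is the complement of an arc, then by antiperiodicity $\tilde f$, continued from $p$, reaches $q$ with the opposite sign.
\item If it is a whole oval, antiperiodicity gives a zero directly. $\square$
\end{itemize}

{\bf Lemma 4.3.} {\it $F_\xi\in\mathcal W(\xi)$. For all real $z,t$, the function}
\[
\varphi(k,z,t)=e^{z\Omega+t\Omega_H}\,\frac{F_{\xi+z\mathbf u+t\mathbf u_H}(k)}{\tau(\xi+z\mathbf u+t\mathbf u_H)} \tag{4.3}
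\]
{\it and its derivatives in $z$ and $t$ belong to $\mathcal W(\xi)$.}

{\bf Proof.} Property (a) for $F_\xi$ is clear. By the quasi-periodicity of $\eta$, the function $\eta_l(\zeta)=e^{-\pi i\zeta_l}\eta(\zeta-\frac i2\Pi e_l)$ is real for real $\zeta$. On an oval of index $l$, (4.1) gives
\[
\tilde F_\xi=\sum_\epsilon(-1)^{\sum\epsilon_i1_i}\exp\Big(\sum_i\epsilon_i(w_i+\Re E_i)+\sum_{i<j}B_{ij}\epsilon_i\epsilon_j\Big)\eta_l\Big(\zeta+\sum_i\epsilon_i\Delta_i+\Re A\Big),
\]
which proves (b). At $p$ only the terms with $\epsilon_j=0$ survive. In the limit (c) only those with $\epsilon_j=1$ survive. The two sums match term by term, because for $i\ne j$
\[
\Re A(q)+\Delta_j=\Re A(p),\qquad \Re E_i(q)+B_{ij}=\Re E_i(p),\qquad 1_i(q)=1_i(p).
\]
By the definition of $\mathbf u$ and $\mathbf u_H$, multiplication by $e^{z\Omega+t\Omega_H}$ maps $\mathcal W(\xi+z\mathbf u+t\mathbf u_H)$ to $\mathcal W(\xi)$. The conditions defining $\mathcal W(\xi)$ are linear and do not involve $z,t$, so they may be differentiated. $\square$

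{\bf Theorem 4.4.} {\it Choose any slits and marked numbers, any $C>0$ and any real $\xi$. For every $H$, the formulas}
\[
x=C\big(\Omega'(0)z+\partial_{\mathbf a}\ln\tau(\xi+z\mathbf u+t\mathbf u_H)\big),\qquad v=(\partial x/\partial z)^{-3} \tag{4.4}
\]
{\it define a real-analytic solution $v(x,t)$ of (2.6) on $\R^2$. It is algebro-geometric and satisfies (3.1) at each time, and}
\[
\prod_{l=1}^h\Big(\frac{\kappa_l^-}{\kappa_l^+}\Big)^6\le C^3v(x,t)\le\prod_{l=1}^h\Big(\frac{\kappa_l^+}{\kappa_l^-}\Big)^6. \tag{4.5}
\]

We write $v_\xi$ for this solution at $t=0$. At time $t$ it is then $v_{\xi+t\mathbf u_H}$.

{\bf Proof.} By (4.3) and (4.4),
\[
\varphi=e^{z\Omega+t\Omega_H}(1+O(k^{-1}))\quad(k\to\infty),\qquad \varphi=1+kx/C+O(k^2)\quad(k\to0). \tag{4.6}
\]

\emph{The bounds.} By Lemma 4.2, $\varphi$ has one zero for each loop and no others. The function $\varphi_z$ has one zero for each loop and a simple zero at $k=0$. Let $\mu_i$ and $\mu_i'$ be the values of $\lambda$ at the zeros of $\varphi$ and $\varphi_z$ belonging to the $i$th loop. The quotient $\varphi_z/\varphi$ is real on $\partial G$, hence meromorphic on $X$, and behaves like $k$ at infinity. Its product over a fiber of $\lambda$ is therefore $\lambda\prod_i(\lambda-\mu_i')/(\lambda-\mu_i)$. Letting $\lambda\to0$, we obtain the trace formula
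\[
(x_z/C)^3=\prod_{i=1}^d\mu_i'/\mu_i .
\]
The numbers $\mu_i,\mu_i'$ have the same sign. The ranges of $|\lambda|$ on the loops of one oval form a subdivision of $[(\kappa_l^-)^3,(\kappa_l^+)^3]$. This proves $x_z>0$ and (4.5). So $z\mapsto x$ is an analytic diffeomorphism of $\R$. The bounds on the derivatives of $\ln\tau$ give (3.1).

\emph{The spectral problem.} Choose real functions $r_1,r_0$ of $(z,t)$ so that the terms of orders $1$ and $0$ in $(\partial_z^3+r_1\partial_z+r_0-\lambda)\varphi$ cancel. By Lemma 4.2 this expression vanishes. Expanding at $k=0$ gives $r_0=0$ and $r_1=-x_{zzz}/x_z$. In the variable $x$ the equation becomes $(v^{-1}\varphi_{xx})_x=\lambda\varphi$. Hence
\[
\Psi=\big(\varphi_{xx}/(\lambda v),\ \varphi,\ \varphi_x\big)^T
\]
solves (2.1). Its expansion at infinity is a multiple of $\hat\Psi$.

\emph{The time evolution.} From now on, derivatives in $t$ are taken at fixed $x$. Put $\varrho=\partial_t\psi_1-(V_H\Psi)_1$. By (2.7) and (4.6), $\varrho=O(k)\psi_1$ at infinity. Write $V_H=\lambda(V_{ij})$. By (2.2),
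\[
\varrho_x=\varphi_t-V_{21}v^{-1}\varphi_{xx}-\lambda V_{22}\varphi-\lambda V_{23}\varphi_x .
\]
This function lies in $\mathcal W(\xi)$ and has order at most one. By (4.6) it is $O(k^2)$ at $k=0$. Lemma 4.2 forces $\varrho_x=0$. Since $\varrho$ is $e^{z\Omega+t\Omega_H}$ times a Laurent series in $k^{-1}$, it follows that $\varrho=0$. Differentiating twice in $x$ gives $\Psi_t=V_H\Psi$, and one more differentiation gives (2.6).

\emph{Stationarity.} The map $H\mapsto\mathbf u_H$ is linear from an infinite-dimensional space to $\R^{h+N}$. For $H_*\ne0$ in its kernel, (4.4) does not depend on $t$. Hence $Y_{H_*}[v_\xi]=0$ for all $\xi$. $\square$

\section{Classification of the Bounded Solutions}

We first show that Section 3 recovers the data of Section 4. We shall use the following fact twice:
\begin{itemize}
\item[($*$)] A function that is holomorphic and zero-free on $G\cup\partial G$, including infinity, and has constant argument on each component of $\partial G$, is constant.
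\end{itemize}
Indeed, its logarithmic differential extends to a holomorphic differential on $X$ with zero $a$-periods.

{\bf Lemma 5.1.} {\it For $v=v_\xi$, the slits, marked numbers and constant $C$ of Lemmas 3.2 and 3.3 are those used in (4.4). If $x_0$ corresponds to $z=z_0$, then $D$ is the zero divisor of $F_{\xi+z_0\mathbf u}$.}

{\bf Proof.} Both $\varphi_x/\varphi$ and the function $f_2$ of Section 3 have the expansion $\hat\psi_3/\hat\psi_2$ at infinity. Each has a simple pole there, so together with $\lambda$ it generates the function field of its curve. Thus the two curves coincide, with the same $\lambda$ and the same slits, and $f_2=\varphi_x/\varphi$. The constants $C$ agree by (4.6).

Next, $\varphi$ and $\varphi_z$ have no common zero on an oval. Otherwise some nonzero real combination $f$ of them would have a further zero on the same loop, and so at least $d+1$ zeros on the ovals. If $f$ has order $0$, this contradicts Lemma 4.2. If $f$ has order $1$, then $f/\varphi$ is continuous on $\R$ and behaves like a multiple of $k$ at infinity. So $f$ also has a real zero, which is again a contradiction.

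Hence, for $z_0$ outside a discrete set, $\varphi$ has no zero at the nodes, and $f_2$ has exactly one pole on each loop. By (c), $f_2(p)=f_2(q)$ at every node. On each oval $O$ we have thus found $d_O-1$ nodes in the sense of the proof of Lemma 3.3, and these are all of them. $\square$

{\bf Theorem 5.2.} {\it Let $v$ be a smooth algebro-geometric potential on $\R$ with}
\[
0<\inf v\le\sup v<\infty .
\]
{\it Then $v=v_\xi$ for exactly one choice of slits, marked numbers, $C>0$ and $\xi\in(\R/\Z)^h\times\R^N$.}

{\it For every $H$, the function $v_{\xi+t\mathbf u_H}$ is a global solution of (2.6) with initial value $v$. It is the only smooth positive solution with this initial value that satisfies a fixed stationary equation at all times.}

{\bf Proof.} \emph{Step 1: existence under (3.1).} Take the slits, marked numbers and $C,x_0,D,\phi,W$ from Section 3. Construct by Theorem 4.4 any potential with the same slits and marked numbers, and let $D^0,W^0$ be its data in Lemma 3.3. By Lemma 5.1, $D^0$ is the zero divisor of some $F_{\xi^0}$.

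Let $\omega$ be the differential of the third kind with residue divisor $D-D^0$ and zero periods around the ovals, and put $Q=\exp\int_\infty^k\omega$. The residues on each oval add up to zero, so $\omega$ is real on $\partial G$. Thus $Q>0$ on $\R$, and on each oval $O$ the function $e^{-\pi i\zeta_O}Q$ is real for some real constant $\zeta_O$. Each arc $\gamma$ contains equally many points of $D$ and of $D^0$. Hence $Q(q)/Q(p)=e^{w_\gamma}$ with $w_\gamma$ real.

By Lemma 3.3(iii), the functions $Q(k)\overline{Q(-\bar k)}$ and $W^0/W$ have the same zeros and poles, and both equal $1$ at infinity. By ($*$) they coincide. The function $W^0/W$ is real on the ovals, so $\zeta_O\equiv\zeta_{\sigma O}\pmod 1$. It also takes equal values at $p$ and $q$, so $w_\gamma=w_{\sigma\gamma}$. These constants therefore depend only on the indices $l$ and $j$, and they define a vector $(\zeta,w)$. With $\xi=\xi^0+(\zeta,w)$ we have $QF_{\xi^0}\in\mathcal W(\xi)$, and this function has zero divisor $D$.

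By Lemma 3.3(ii), $\phi\,QF_{\xi^0}/\tau(\xi^0)$ lies in $\mathcal W(\xi)$ and equals $e^{kz}(1+O(k^{-1}))$ at infinity. By Lemma 4.2 it is the function $\varphi(k,z,0)$ of (4.3). Comparing the coefficients of $k$ at $k=0$, we find
\[
x=C\big(\Omega'(0)z+\partial_{\mathbf a}\ln\tau(\xi+z\mathbf u)\big)+\text{const}.
\]
Since $\Omega'(0)>0$, the constant can be removed by shifting $z$ and $\xi$. Finally, $v=x_z^{-3}$ by the definition of $z$.

\emph{Step 2: the bounds on $v$ imply (3.1).} We use the doubling argument of \cite{PQS}. By (2.8) it suffices to bound $M(x)=\sum_{j=1}^{m+2}|v^{(j)}(x)|^{1/j}$. Suppose that $M$ is unbounded. Then there are points $x_i$ with $M_i=M(x_i)\to\infty$ and
\[
M(x)\le2M_i\quad\text{for }|x-x_i|\le i/M_i .
\]
To find $x_i$, start where $M\ge i$ and move to a point that violates this inequality, as long as there is one. The steps have finite total length and $M$ is locally bounded, so the process stops.

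The potentials $v(x_i+x/M_i)$ are stationary for $M_i^{-m-3}H_*(M_ik)$. Their spectral polynomials are $M_i^{-3m}\mathcal F(M_i^3\lambda,M_i^my)$, and these tend to $y^3-c\lambda^m$ with $c\ne0$. By (2.8), a subsequence converges in $C^\infty_{\rm loc}$ to an algebro-geometric potential satisfying (3.1). The limit is not constant, because its function $M$ equals $1$ at $x=0$. But its curve is rational, so $h=N=0$. By Step 1 it equals $C^{-3}$, a contradiction.

\emph{Step 3: uniqueness of the data.} By Lemma 5.1, $v$ determines the slits, the marked numbers and $C$. Suppose $v_\xi=v_{\xi'}$, and let a generic $x_0$ correspond to $z_0$ and $z_0'$. Then $F_{\xi+z_0\mathbf u}$ and $F_{\xi'+z_0'\mathbf u}$ have the same zeros, so they are proportional by ($*$). Properties (b) and (c) give $\xi+z_0\mathbf u=\xi'+z_0'\mathbf u$ in $(\R/\Z)^h\times\R^N$. Now (4.4) gives $z_0=z_0'$, and so $\xi=\xi'$.

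\emph{Step 4: the evolution.} Existence is Theorem 4.4. Let another solution with initial value $v_\xi$ satisfy $Y_{H_*}=0$ at all times. In particular $Y_{H_*}[v_\xi]=0$. Differentiating (2.6), we see that all $t$-derivatives of the analytic function $v_{\xi+t\mathbf u_{H_*}}$ vanish at $t=0$. This function is therefore independent of $t$, and $\mathbf u_{H_*}=0$ by Step 3. Hence $v_{\xi+t\mathbf u_H}$ also satisfies $Y_{H_*}=0$ at all times. By (2.6) and (2.8), at each fixed $x$ the vectors $(v,v',\dots,v^{(m+2)})$ of the two solutions obey the same smooth system of ordinary differential equations in $t$. So the solutions coincide. $\square$

{\bf Corollary 5.3.} {\it Let $v$ be as in Theorem 5.2.}

(i) {\it For every choice of $H_*$ with $Y_{H_*}[v]=0$, the curve $\mathcal K_{m-1}$ is singular at $(0,0)$.}

(ii) {\it If $N=0$, then $v$ is quasi-periodic. In general $v-v_\pm\to0$ exponentially as $x\to\pm\infty$, where $v_\pm$ have the same slits and $N=0$.}

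(iii) {\it The potential $v$ is almost periodic if and only if $N=0$. If it has a limit at $+\infty$ or at $-\infty$, it is constant.}

{\bf Proof.} (i) The coefficient $a_{n-1}$ belonging to $H_*$ satisfies $a_{n-1}^{(5)}=0$ and is bounded by (3.1). So it is constant, and $V|_{\lambda=0}=-2a_{n-1}e_{13}$ is nilpotent. Thus $\mathcal F(0,y)=y^3$. Since $\mathcal F$ is even in $\lambda$, both partial derivatives vanish at the origin.

(ii) Let $N=0$, and let $s(\zeta)$ be the solution of $\Omega'(0)s+\partial_{\mathbf a}\ln\eta(\zeta+s\mathbf u)=0$. By (4.5) it is unique and smooth on $(\R/\Z)^h$. With $\hat x=x/(C\Omega'(0))$, formula (4.4) gives $z=\hat x+s(\xi+\hat x\mathbf u)$. So $v$ is a smooth function of $\xi+\hat x\mathbf u\in(\R/\Z)^h$.

For $N>0$, Lemma 4.1 shows that as $z\to\pm\infty$ a single term of (4.2) dominates exponentially, namely $\epsilon=0$ or $\epsilon=(1,\dots,1)$. Its exponential factor only adds a constant to $x$.

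(iii) An almost periodic function that tends to zero at one end vanishes identically. So an almost periodic $v$ equals $v_+$, and $N=0$ by uniqueness of the data. If $v$ has a limit at one end, the corresponding $v_\pm$ is constant. By uniqueness $h=0$, and so $v$ is constant. $\square$

Thus the class of Theorem 5.2 contains solitons on every nonconstant quasi-periodic background in the class, and none on a constant background. By (i), none of its members is covered by \cite[Theorem 4.2]{WHG}.

We end with the setting of that theorem, where $v$ may be complex and the statement is local. Let $v$ solve (2.6) and $Y_{H_*}[v]=0$ near $(x_0,0)$, and let $\mathcal K_{m-1}$ be nonsingular. Normalize the common solution of (2.1) and $\Psi_t=V_H\Psi$ in the eigenline of $V$ by $\psi_1(P,x_0,0)=1$. Its finite poles are bounded by the pole divisor $\mathcal D$ of $\Psi(P,x_0,0)$, which is the divisor $\mathcal D_{\hat\mu}$ of degree $m-1$ in \cite{WHG}. As there, we assume that $\mathcal D$ is nonspecial.

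Since $\mathcal F$ is even in $\lambda$, nonsingularity means that there are three distinct points $Q_1,Q_2,Q_3$ over $\lambda=0$. We choose $x_0$ so that they avoid $\mathcal D$. Let $\mathsf M$ be the invertible matrix with columns $\Psi(Q_i,x_0,0)$.

Let $\theta$ be the Riemann theta function of $\mathcal K_{m-1}$ and $\mathsf A$ the Abel map based at $P_\infty$. Choose $\mathbf e$ so that $\theta(\mathsf A(P)+\mathbf e)$ has zero divisor $\mathcal D$. Let $\Lambda=k+O(k^{-1})$ and $\Lambda_H=H(k)+O(k^{-1})$ be the normalized integrals of the second kind, with $b$-periods $2\pi i\,\mathbf U$ and $2\pi i\,\mathbf U_H$. Put
\[
\chi(P,z,t)=\frac{\theta(\mathsf A(P)+\mathbf e+z\mathbf U+t\mathbf U_H)\,\theta(\mathbf e)}{\theta(\mathsf A(P)+\mathbf e)\,\theta(\mathbf e+z\mathbf U+t\mathbf U_H)}\,e^{z\Lambda(P)+t\Lambda_H(P)} .
\]

{\bf Theorem 5.4.} {\it Put $(\chi_1,\chi_2,\chi_3)=\big(\chi(Q_1),\chi(Q_2),\chi(Q_3)\big)\mathsf M^{-1}$. Then, near $(x_0,0)$, the solution is given by}
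\[
x=x_0+\frac{\chi_2(z,t)}{\chi_1(z,t)},\qquad v=v(x_0,0)\,\chi_1(z,t)^3 .
\]

{\bf Proof.} By (2.6) the form $dz=v^{1/3}(dx-b_r\,dt)$ is closed. Take $z=0$ at $(x_0,0)$. By (2.5) and (2.7), near $P_\infty$,
\[
d\ln\psi_1=k\,dz+H(k)\,dt-\tfrac13\,d\ln v+O(k^{-1}).
\]
So $(v/v(x_0,0))^{1/3}\psi_1$ has poles at most on $\mathcal D$ and behaves like $e^{kz+H(k)t}(1+O(k^{-1}))$. For nonspecial $\mathcal D$ and small $(z,t)$, the function $\chi$ is the only one with these properties \cite{Kr77}.

At $\lambda=0$ we have $V_H=0$ and $\psi_1'''=0$. Hence the row of values $\psi_1(Q_i,x,t)$ equals $\big(1,\ x-x_0,\ \tfrac12(x-x_0)^2\big)\mathsf M$. Therefore $\chi_1=(v/v(x_0,0))^{1/3}$ and $\chi_2=(x-x_0)\chi_1$. $\square$

\end{document}
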